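\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Wst}{W^{\mathrm{st}}}
\newcommand{\Wun}{W^{\mathrm{un}}}

\title[Free group actions on manifolds]
{Free group actions on manifolds: generic pseudo-orbit tracing and
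structural stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We prove that a generic continuous action of a finitely generated free group
on a closed smooth manifold has the pseudo-orbit tracing property (POTP).
Osipov and Tikhomirov had raised the possibility that, in rank at least two,
no action on a manifold has this property. We also prove that every smooth
action is a uniform limit of smooth actions which are $C^1$-structurally
stable, are topologically stable, and have Lipschitz POTP. This extends to
all free groups the genericity theorem of Pilyugin and Plamenevskaya and the
density theorem of Shub. Both results come from putting finitely many
Morse--Smale diffeomorphisms in general position and proving an $\ell^1$
estimate on a subdivided Cayley tree. Finally, we show that generic POTP on
the circle, unlike generic POTP on the Cantor space, does not pass to
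finite-index overgroups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generic POTP on manifolds}

The pseudo-orbit tracing property (POTP), or shadowing, says that every
sufficiently accurate approximate orbit stays close to a true orbit. Let $f$
be an action of a group $\Gamma$, with finite symmetric generating set $S$,
on a compact metric space. Call $(x_g)_{g\in\Gamma}$ a
\emph{$\delta$-pseudo-orbit} when
\[
 \dist(f_sx_g,x_{sg})<\delta\qquad(s\in S,\ g\in\Gamma).
\]
A point $x$ \emph{$\varepsilon$-traces} it when
$\dist(f_gx,x_g)<\varepsilon$ for all $g$. POTP requires that to each
$\varepsilon>0$ there correspond a $\delta>0$ for which all
$\delta$-pseudo-orbits are $\varepsilon$-traced \cite{OT,ChungLee}. If one
can take $\varepsilon=C\delta$ for a constant $C$ and all small $\delta$,
the action has \emph{Lipschitz POTP}.

On the Cantor space, POTP is generic for actions of finitely generated free
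groups, by the work of Kwiatkowska and Doucha \cite{Kwiatkowska,Doucha}. Xu
recently extended this to virtually free groups, and showed that for these
groups it is enough to impose the pseudo-orbit inequalities along a suitable
spanning tree of a Cayley graph \cite[Corollary~1.4]{Xu}. These proofs rest
on symbolic dynamics and do not apply to connected spaces.

On manifolds, the classical result concerns $\Gamma=\Z$. Pilyugin and
Plamenevskaya proved that a generic homeomorphism of a closed smooth
manifold has POTP \cite{PP}, after work of Yano on the circle and of Odani in
dimension at most three \cite{Yano,Odani}. For free groups of higher rank
the evidence pointed the other way. Osipov and Tikhomirov proved that such
an action on a non-discrete space cannot have POTP if even one element is
expansive, and they raised the possibility that no action on a manifold has
POTP \cite{OT}. The difficulty is easy to see. A pseudo-orbit may drift
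independently along exponentially many branches of the Cayley tree, and a
single point of a finite-dimensional space has to follow all of them.

We show that POTP is nevertheless typical. Throughout, $M$ is a closed
connected smooth manifold of dimension $d\geq1$, and $F_k$ is the free group
on a set $A$ of $k\geq1$ letters, with $S=A\cup A^{-1}$. The space
$\Act_{F_k}(M)=\Homeo(M)^k$ of continuous actions carries the uniform
topology, which is Polish.

\begin{thma}
\label{thm:generic}
For every $k\geq1$ and every closed smooth manifold $M$, the actions with
POTP form a comeager subset of $\Act_{F_k}(M)$.
\end{thma}

There is no restriction on the dimension or on the isotopy classes of the
generators, which need not be approximable by diffeomorphisms. Since the
Cayley graph of $(F_k,S)$ is a tree, Cayley-tree POTP in the sense of
\cite{Xu} is generic as well.

\subsection{Structural stability}

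A smooth action $f$ is \emph{$C^1$-structurally stable} if every $C^1$
action $f'$ whose generators are sufficiently $C^1$-close to those of $f$ is
conjugate to $f$, by a homeomorphism which tends to the identity as
$f'\to f$. It is \emph{topologically stable} if, for every $\varepsilon>0$,
each continuous action $f'$ sufficiently uniformly close to $f$ admits a
continuous map $h\colon M\to M$, $\varepsilon$-close to the identity, with
$hf'_s=f_sh$ for all $s\in S$.

Smale proved that every diffeomorphism is isotopic to a structurally stable
one, and Shub proved that the latter can be chosen uniformly close to the
given map \cite{SmaleIsotopy,Shub}. For groups, there are stability theorems
for expanding actions on limit sets, beginning with Sullivan's
\cite{Sullivan,KKL}. They cover Schottky groups, which are the basic
positive examples. We know of no earlier density theorem, for $k\geq2$, on
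general manifolds.

\begin{thma}
\label{thm:density}
Every smooth action of $F_k$ on $M$ is a uniform limit of smooth actions
which are $C^1$-structurally stable, are topologically stable, and have
Lipschitz POTP. The new generators can be chosen isotopic to the given ones.
\end{thma}

Stability is obtained from an explicit condition on the derivatives of the
generators. Fix an embedding $M\subseteq\R^N$ and use the induced Riemannian
metric. For $\xi\in T_x^*M$, write $f_{s*}\xi=\xi\circ Df_s(x)^{-1}$.

\begin{thma}
\label{thm:criterion}
Let $f$ be a smooth action of $F_k$ on $M$. Suppose that, for every $x\in M$
and all covectors $\xi_s\in T_x^*M$, $s\in S$,
\begin{equation}
 \sum_{s\in S}\xi_s=0
 \quad\Longrightarrow\quad
 \sum_{s\in S}|\xi_s|\leq\frac1{16k\sqrt d}\sum_{s\in S}|f_{s*}\xi_s|.
 \label{eq:balanced}
\end{equation}
Then $f$ is $C^1$-structurally stable and topologically stable.
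\end{thma}

For $k=1$, condition \eqref{eq:balanced} says that every nonzero covector is
strongly expanded either forward or backward. This is a quantitative form of
Ma\~n\'e's cotangent characterization of Axiom~A with strong transversality
\cite{Mane}, and the conclusion is then due to Robbin and Nitecki
\cite{Robbin,Nitecki}.

\subsection{Finite-index overgroups}

For finitely generated groups, generic POTP on the Cantor space passes from
a finite-index subgroup to the whole group; combine \cite[Theorem~7.3]{Xu}
with \cite[Theorem~A]{Doucha}. The next statement shows that
Theorem~\ref{thm:generic} cannot be extended to all virtually free groups.

\begin{proposition}
\label{prop:overgroup}
For $k\geq2$, the space of continuous actions of $F_k\times\Z/2\Z$ on the
circle contains a nonempty open set in which no action has POTP.
\end{proposition}

\subsection{The construction}

We compose each generator, on both sides, with high powers of Morse--Smale
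diffeomorphisms whose orbits are short. Perturbing along a fine
decomposition into cells is the idea of \cite{SmaleIsotopy,Shub}, and the
use of topological transversality for non-smooth maps follows \cite{PP}. The
new ingredient is to put the $2k$ resulting families of stable manifolds in
general position \emph{simultaneously}. At any point, the $2k$ branches of
the tree then impose independent constraints, of total codimension at most
$d$. We turn this into an estimate on the whole tree by combining a
compactness argument in the style of Sacker and Sell \cite{SackerSell} with
the linear growth of small balls in a finely subdivided tree.

\subsection*{Organization}
Section~\ref{sec:prelim} states the external results.
Section~\ref{sec:systems} constructs the approximating actions, and
Section~\ref{sec:trees} proves the estimate and a tracing statement on
subdivided trees. Theorem~\ref{thm:generic} is proved in
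Section~\ref{sec:generic}, Theorems~\ref{thm:criterion}
and~\ref{thm:density} in Section~\ref{sec:stability}, and
Proposition~\ref{prop:overgroup} in Section~\ref{sec:overgroup}.

\section{Preliminaries}
\label{sec:prelim}

Smooth means $C^\infty$. The distance between two maps is their uniform
distance. The Cayley tree of $F_k$ has the edges $\{g,ag\}$, for $g\in F_k$
and $a\in A$.

\subsection{Morse--Smale diffeomorphisms}

A vector field $X$ is \emph{gradient-like} for a Morse function $u$ if
$Xu<0$ away from the critical points and $X=-\nabla u$ near them.

\begin{theorem}
\cite{SmaleMorse,SmaleGradient}
\label{thm:smale}
Every gradient-like vector field is a $C^1$-limit of smooth vector fields
whose time-one maps $\varphi$ have the following properties.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item There are finitely many fixed points, all hyperbolic. Their stable
manifolds partition $M$, and so do their unstable manifolds.
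\item Every stable manifold is transverse to every unstable manifold.
\item For each $i$, the union of the unstable manifolds of dimension at most
$i$ is compact.
\end{enumerate}
\end{theorem}

In this paper a \emph{Morse--Smale diffeomorphism} is the time-one map of a
smooth flow satisfying (M1)--(M3). Write $\Wst(x)$ and $\Wun(x)$ for the
stable and unstable manifolds containing $x$. If $v\in T_x\Wst(x)$, then
$D\varphi^jv\to0$ as $j\to\infty$. Since the pairing of vectors with
covectors is invariant, we have, for $\xi\in T^*_xM$,
\begin{equation}
\begin{aligned}
 \sup_{j\geq0}|\varphi^j_*\xi|<\infty
 &\ \Longrightarrow\ \xi\text{ vanishes on }T_x\Wst(x),\\
 \sup_{j\leq0}|\varphi^j_*\xi|<\infty
 &\ \Longrightarrow\ \xi\text{ vanishes on }T_x\Wun(x),
\end{aligned}
\label{eq:annihilate}
\end{equation}
the second line being symmetric to the first.

\subsection{Perturbations of homeomorphisms}

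Two standard facts about topological manifolds are needed, and only for
generators which are not smooth. Part~(a) is the case of topological
transversality in which the intersection is empty
\cite[Essay~III]{KS}, \cite{QuinnTransversality}. Part~(b) is a local form of
the stable homeomorphism and annulus theorems \cite{Kirby,QuinnEnds}; it is
classical in dimension at most three.

\begin{theorem}
\label{thm:topological}
Let $m\in\Homeo(M)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $D_1,D_2\subseteq M$ are smoothly embedded compact discs with
$\dim D_1+\dim D_2<d$, then $m$ is a uniform limit of homeomorphisms $m'$
with $m'(D_1)\cap D_2=\emptyset$.
\item Let $B$ be a neighborhood of $w\in M$, and let $\gamma$ be a germ of a
diffeomorphism $(M,w)\to(M,m(w))$ which acts on local orientations as $m$
does. Then some homeomorphism of $M$ agrees with $\gamma$ near $w$ and with
$m$ outside $B$.
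\end{enumerate}
\end{theorem}

\section{Transverse systems}
\label{sec:systems}

We attach a Morse--Smale diffeomorphism $\varphi_s$ to each of the $2k$
letters $s\in S$. The maps $\varphi_a$ and $\varphi_{a^{-1}}$ are chosen
separately and are not inverse to each other. The invariant manifolds of
$\varphi_s$ are denoted by $\Wst_s(x)$ and $\Wun_s(x)$.

\begin{definition}
A \emph{transverse system} consists of Morse--Smale diffeomorphisms
$\varphi_s$, $s\in S$, together with homeomorphisms $m_a$ of $M$ and compact
sets $K_a\subseteq M$, $a\in A$, such that the following hold.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item For every $x$, the conormal spaces at $x$ of the manifolds
$\Wst_s(x)$, $s\in S$, are linearly independent subspaces of $T^*_xM$.
\item Near each $c\in K_a$, the map $m_a$ is a smooth local diffeomorphism,
and
\[
 Dm_a\bigl(T_c\Wun_a(c)\bigr)+T_{m_ac}\Wun_{a^{-1}}(m_ac)=T_{m_ac}M.
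\]
\item For every $w\in M$ and $a\in A$ there is $c\in K_a$ with
$c\in\Wun_a(w)$ and $m_ac\in\Wun_{a^{-1}}(m_aw)$.
\end{enumerate}
The system is \emph{smooth} if $K_a=M$ for all $a$; then (T3) is automatic.
For $n\geq1$, its \emph{$n$-th action} $f^{(n)}$ is defined by
\begin{equation}
 f^{(n)}_a=\varphi_{a^{-1}}^{-n}\circ m_a\circ\varphi_a^{\,n}
 \qquad(a\in A).
 \label{eq:nth-action}
\end{equation}
\end{definition}

The next lemma keeps these actions uniformly close to a prescribed one,
however large $n$ is.

\begin{lemma}
\label{lem:short}
For every $\varepsilon>0$ there is a Morse--Smale diffeomorphism $\varphi$
with $\dist(\varphi^jx,x)<\varepsilon$ for all $x\in M$ and $j\in\Z$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many sets $U_i=\{\rho_i<0\}$ of diameter less than
$\varepsilon$, where $\rho_i(x)=|x-p_i|^2-r_i^2$. By Sard's theorem, the
radii can be chosen so that, at each point, the differentials of those
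$\rho_i$ which vanish there are linearly independent. A partition of unity
then gives a vector field $X_0$ and $\eta>0$ with $X_0\rho_i<0$ on
$\{|\rho_i|\leq\eta\}$ for every $i$.

Let $\chi\colon\R\to\R$ be smooth and nondecreasing, with $\chi'(0)>0$ and
$\chi'=0$ outside $[-\eta,\eta]$. The function $u=\sum_i\chi\circ\rho_i$
satisfies $X_0u<0$ on the compact set $\Sigma=\bigcup_i\{\rho_i=0\}$.
Replace $u$ by a $C^1$-close Morse function with the same property. Patching
$X_0$ near $\Sigma$ with $-\nabla u$ elsewhere gives a gradient-like field
which points strictly into $U_i$ along $\{\rho_i=0\}$ for every $i$. This
remains true after the perturbation in Theorem~\ref{thm:smale}. The time-one
map $\varphi$ therefore sends each $U_i$ into itself. This proves the claim
for $j\geq0$, and the case $j<0$ follows by replacing $x$ with
$\varphi^jx$.
\end{proof}

\begin{proposition}
\label{prop:systems}
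Let $\mathcal U\subseteq\Act_{F_k}(M)$ be a neighborhood of an action $f$.
There is a transverse system with $f^{(n)}\in\mathcal U$ for all $n\geq1$.
If $f$ is smooth, the system can be chosen smooth, with $f^{(n)}_a$ isotopic
to $f_a$.
\end{proposition}

\begin{proof}
By uniform continuity, the inclusion $f^{(n)}\in\mathcal U$ holds as soon as
all powers of the $\varphi_s$ are close enough to the identity and each
$m_a$ is close enough to $f_a$. Take $\varphi$ from Lemma~\ref{lem:short},
with $\varepsilon$ small.

Choose finitely many vector fields spanning every tangent space, and let
$h^t$ be the composition of their flows for times $t=(t_1,\ldots,t_l)$. For
$t$ in a small ball about $0$, the map $t\mapsto h^t(x)$ is a submersion for
every $x$. Given stable manifolds $W_s$ of $\varphi$, $s\in S$, the map
$(t_s,x_s)_{s}\mapsto(h^{t_s}x_s)_s\in M^S$, with $x_s\in W_s$, is thus a
submersion. By parametric transversality, $\prod_sh^{t_s}W_s$ is transverse
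to the diagonal for almost all $(t_s)_s$. Transversality to the diagonal
means that the conormal spaces are independent at each common point. There
are only finitely many choices of the $W_s$, so (T1) holds for
$\varphi_s=h^{t_s}\varphi(h^{t_s})^{-1}$ with suitable arbitrarily small
parameters $t_s$.

If $f$ is smooth, the same argument shows that $m_a=h^tf_a$ satisfies (T2)
with $K_a=M$ for almost every small $t$. The isotopy assertion follows from
\eqref{eq:nth-action}.

Now let $f$ be arbitrary and fix $a\in A$. Let $X_i$ and $Y_i$ be the unions
of the unstable manifolds of dimension at most $i$ of $\varphi_a$ and of
$\varphi_{a^{-1}}$, respectively. Consider the condition
\begin{equation}
 m(X_i)\cap Y_j=\emptyset\qquad\text{whenever }i+j<d.
 \label{eq:deficient}
\end{equation}
It is open in $m\in\Homeo(M)$ by (M3). It is dense by
Theorem~\ref{thm:topological}(a) and the Baire category theorem, since every
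unstable manifold is a countable union of smooth compact discs. Start with
such an $m$ close to $f_a$.

Call the pair $(\Wun_a(w),\Wun_{a^{-1}}(mw))$ the \emph{type} of $w$. There
are finitely many possible types. Call $c$ \emph{good} if the requirement in
(T2) holds for $m$ at $c$. Suppose that a finite set $K$ of good points has
been chosen, starting with $K=\emptyset$, and that the type of some point
$w$ is not represented in $K$. By \eqref{eq:deficient}, the dimensions of
the two manifolds in that type add up to at least $d$. Hence there is a germ
$\gamma$ as in Theorem~\ref{thm:topological}(b) which makes them transverse
at $mw$. Modify $m$ to agree with $\gamma$ near $w$, inside a neighborhood
of $w$ whose closure misses $K$. If this neighborhood is small, then $m$
changes arbitrarily little and \eqref{eq:deficient} persists. The points of
$K\cup\{w\}$ keep their types and are now all good. Add $w$ to $K$.

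Each step adds a type, so the process stops. At that stage every type which
occurs is represented in $K$. Thus $m_a=m$ and $K_a=K$ satisfy (T2) and
(T3).
\end{proof}

\section{Tracing on subdivided trees}
\label{sec:trees}

Fix a transverse system. All constants in this section depend on the system,
but not on $n$. To obtain this uniformity we keep the $2n+1$ factors in
\eqref{eq:nth-action} separate.

\subsection{Configurations and covector fields}

Let $T_n$ be the Cayley tree with every edge divided into $2n+1$ edges of
length one. Its vertices are the triples $(g,s,i)$ with $g\in F_k$, $s\in S$
and $0\leq i\leq n$, where $(g,s,0)$ is identified with $g$ for all $s$.
Each edge $e=(u,v)$ is oriented and carries a map $h_e$:
\[
\begin{aligned}
 (g,s,i)&\longrightarrow(g,s,i+1), & h_e&=\varphi_s
   &&(s\in S,\ 0\leq i<n),\\
 (g,a,n)&\longrightarrow(ag,a^{-1},n), & h_e&=m_a &&(a\in A).
\end{aligned}
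\]
We call the vertices $g\in F_k$ \emph{main vertices} and the edges of the
second kind \emph{middle edges}. If points $z_u\in M$ satisfy $h_ez_u=z_v$
on every edge, then $z_{ag}=f^{(n)}_az_g$, so $(z_g)$ is an orbit of
$f^{(n)}$.

A family $z=(z_u)$ is an \emph{$\eta$-configuration} if
$\dist(h_ez_u,z_v)\leq\eta$ for every edge $e=(u,v)$ and
$z_{(g,a,n)}\in K_a$ for all $g$ and $a$. For small $\eta$, put
\[
 L_e=D\bigl(\exp_{z_v}^{-1}\circ h_e\circ\exp_{z_u}\bigr)(0)
 \colon T_{z_u}M\to T_{z_v}M.
\]
This map depends continuously on $(z_u,z_v)$, and it equals $Dh_e(z_u)$ when
$h_ez_u=z_v$. For vectors $\zeta_u\in T_{z_u}M$ on the vertices, and for a
\emph{covector field} $\lambda_e\in T^*_{z_v}M$ on the edges $e=(u,v)$,
define the mutually adjoint operators
\[
 (\partial\zeta)_e=\zeta_v-L_e\zeta_u,
 \qquad
 (\partial^*\lambda)_u=\sum_{e\text{ enters }u}\lambda_e
       -\sum_{e\text{ leaves }u}L_e^*\lambda_e .
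\]
We identify each edge with its midpoint, and write $B(e,R)$ for the set of
edges and vertices within distance $R$ of $e$.

\begin{lemma}
\label{lem:local}
There is an integer $L\geq1$ such that, for all $n\geq L$, every
$(1/L)$-configuration, every covector field $\lambda$, every edge $e$, and
every $j\geq1$,
\begin{equation}
 |\lambda_e|\leq2^{-j}\max_{B(e,jL)}|\lambda|
       +2L\max_{B(e,jL)}|\partial^*\lambda|.
 \label{eq:local}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find $L$ for which
\[
 |\lambda_e|\leq\tfrac12\max_{B(e,L)}|\lambda|
       +L\max_{B(e,L)}|\partial^*\lambda|,
\]
since \eqref{eq:local} then follows by iteration. Suppose that this fails
for every large $L$, and normalize each counterexample so that
$|\lambda_e|=1$. On $B(e,L)$ we then have $|\lambda|\leq2$ and
$|\partial^*\lambda|\leq1/L$. Along a subsequence, the labelled trees based
at $e$, the configurations, and the covector fields all converge. In the
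limit, $h_ez_u=z_v$ on all edges, and $\lambda$ is a nonzero bounded
solution of $\partial^*\lambda=0$. Since $n\to\infty$, the limit tree has
one of three forms.

First, it may be a line on which all edges carry the same map $\varphi_s$
and point the same way. Then $\lambda$ is a full bounded orbit of
$\varphi_{s*}$. It vanishes by \eqref{eq:annihilate} and (M2).

Second, it may consist of one middle edge, starting at a point $c\in K_a$,
and two rays directed toward its endpoints. The rays are backward orbits of
$\varphi_a$ and $\varphi_{a^{-1}}$. By \eqref{eq:annihilate}, the covector
on the middle edge vanishes on both summands in (T2), so it is zero. Every
vertex has degree two and every $L_e$ is invertible, so $\lambda=0$.

Third, it may consist of one main vertex, at a point $x$, and $2k$ rays
directed away from it. Let $\xi_s\in T_x^*M$ be the pullback of the covector
on the first edge of the ray labelled $s$. Then $\sum_s\xi_s=0$, and $\xi_s$
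is conormal to $\Wst_s(x)$ by \eqref{eq:annihilate}. By (T1), all the
$\xi_s$ vanish, and again $\lambda=0$.

Each case is a contradiction.
\end{proof}

An estimate in the supremum norm would not be enough for tracing. We need
the $\ell^1$ estimate below, and it is here that the length of the
subdivision compensates for the exponential growth of the tree.

\begin{lemma}
\label{lem:ell-one}
There are $n_0\geq L$ and $C_0\geq1$ such that, for $n\geq n_0$, every
$(1/L)$-configuration and every finitely supported covector field $\lambda$,
\[
 \sum_e|\lambda_e|\leq C_0\sum_u|(\partial^*\lambda)_u|.
\]
\end{lemma}

\begin{proof}
Choose $j$ with $6kjL\,2^{-j}\leq1/2$, and put $n_0=R=jL$. If $n\geq R$, a
ball of radius $R$ in $T_n$ contains at most one main vertex. It therefore
contains at most $2k(2R+1)\leq6kR$ edges. Consequently each edge or vertex
belongs to $B(e,R)$ for at most $6kR$ edges $e$. Summing \eqref{eq:local}
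over $e$ gives
\[
 \sum_e|\lambda_e|\leq\frac12\sum_e|\lambda_e|
   +12kRL\sum_u|(\partial^*\lambda)_u|.\qedhere
\]
\end{proof}

\subsection{The nonlinear problem}

The next statement permits arbitrary continuous perturbations of the edge
maps. This is what will produce open sets of actions.

\begin{proposition}
\label{prop:tracing}
There are $C,\eta_0>0$ with the following property. Let $n\geq n_0$ and
$0<\eta\leq\eta_0$. Let $z$ be an $\eta$-configuration on $T_n$, and let
$h'_e\colon M\to M$ be continuous maps with $\dist(h'_e,h_e)\leq\eta$. Then
there are points $z'_u$ with $\dist(z'_u,z_u)\leq C\eta$ and
$h'_ez'_u=z'_v$ for every edge $e=(u,v)$.
\end{proposition}

\begin{proof}
By compactness of $M$, it suffices to solve the equations on a finite
subtree. We seek $z'_u=\exp_{z_u}\zeta_u$. The equations become
$\partial\zeta=\mathcal N(\zeta)$, where
\[
 \mathcal N(\zeta)_e
 =\exp_{z_v}^{-1}h'_e(\exp_{z_u}\zeta_u)-L_e\zeta_u .
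\]
The maps $\varphi_s$ are smooth, and $m_a$ is smooth near the compact set
$K_a$. Taylor's formula therefore gives a constant $C_1$ with
\[
 \|\mathcal N(\zeta)\|_\infty\leq C_1\bigl(\eta+\|\zeta\|_\infty^2\bigr)
\]
whenever $\eta$ and $\|\zeta\|_\infty$ are small.

Apply Lemma~\ref{lem:ell-one} to covector fields supported on the finite
subtree. By duality, every equation $\partial\zeta=w$ on that subtree has a
solution with $\|\zeta\|_\infty\leq C_0\|w\|_\infty$. Put $C=2C_0C_1$ and
$r=C\eta$, and choose $\eta_0$ so small that the preceding estimates apply
and $r^2\leq\eta$. On the compact convex set
$\{\|\zeta\|_\infty\leq r\}$, the correspondence
\[
 \zeta\longmapsto
 \{\zeta':\|\zeta'\|_\infty\leq r,\ \partial\zeta'=\mathcal N(\zeta)\}
\]
has nonempty convex values and a closed graph. Kakutani's fixed point
theorem gives the required solution.
\end{proof}

\section{Generic POTP}
\label{sec:generic}

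An orbit segment may cross a middle edge at a point where $m_a$ is not
smooth. Condition (T3) lets us reroute it through $K_a$, at the cost of two
small jumps.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\mathcal P_\varepsilon$ be the set of actions for which there is
$\delta>0$ such that all $\delta$-pseudo-orbits are $\varepsilon$-traced.
The actions with POTP form $\bigcap_{j\geq1}\mathcal P_{1/j}$. It is thus
enough to show that $\mathcal P_\varepsilon$ has dense interior for every
$\varepsilon>0$.

Given a nonempty open set $\mathcal U$, take a transverse system from
Proposition~\ref{prop:systems}. With the constants of
Proposition~\ref{prop:tracing}, choose $\eta\leq\eta_0$ so that
$C\eta<\varepsilon$.

Let $w\in M$ and $a\in A$, and take $c\in K_a$ as in (T3). Points on the
same unstable manifold have asymptotic backward orbits. Hence, for some
$l\geq1$,
\begin{equation}
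 \dist(\varphi_a^{-l}w,\varphi_a^{-l}c)<\eta,
 \qquad
 \dist(\varphi_{a^{-1}}^{-l}m_aw,\varphi_{a^{-1}}^{-l}m_ac)<\eta.
 \label{eq:reroute}
\end{equation}
For fixed $c$ and $l$ this is an open condition on $w$. By compactness there
is $l_0$ such that, for all $w$ and $a$, it holds with some $c\in K_a$ and
some $l\leq l_0$. Fix $n\geq\max(n_0,l_0+2)$ and write
$F=f^{(n)}\in\mathcal U$.

Choose $\delta>0$ so that each $\varphi_s$ sends points at distance at most
$2\delta$ to points at distance at most $\eta$. Let $\mathcal V$ be the open
set of actions $f'\in\mathcal U$ satisfying
\[
 \dist(f'_a,F_a)<\delta,\qquad
 \dist(F_a^{-1}f'_a,\mathrm{id})<\delta\qquad(a\in A).
\]
It contains $F$. We claim that $\mathcal V\subseteq\mathcal P_\varepsilon$.

Let $(x_g)$ be a $\delta$-pseudo-orbit of $f'\in\mathcal V$, and put
$z_g=x_g$ at the main vertices. For $g\in F_k$ and $a\in A$, set $y=F_ax_g$
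and $w=\varphi_a^nx_g$. Then $m_aw=\varphi_{a^{-1}}^ny$ and
$\dist(y,x_{ag})<2\delta$. Choose $c$ and $l\leq l_0$ as in
\eqref{eq:reroute}, and define
\[
 \bigl(z_{(g,a,i)},\,z_{(ag,a^{-1},i)}\bigr)=
 \begin{cases}
  \bigl(\varphi_a^ix_g,\ \varphi_{a^{-1}}^iy\bigr),&1\leq i<n-l,\\[2pt]
  \bigl(\varphi_a^{i-n}c,\ \varphi_{a^{-1}}^{i-n}m_ac\bigr),&n-l\leq i\leq n.
 \end{cases}
\]
Between $g$ and $ag$, errors occur only on the two edges entering level
$n-l$ and on the edge leaving $ag$. They are at most $\eta$, by
\eqref{eq:reroute} and the choice of $\delta$. Since $z_{(g,a,n)}=c\in K_a$,
the family $z$ is an $\eta$-configuration.

On each edge $g\to(g,a,1)$ with $a\in A$, put
$h'_e=\varphi_aF_a^{-1}f'_a$, and put $h'_e=h_e$ on all other edges. Then
$\dist(h'_e,h_e)\leq\eta$. The points given by
Proposition~\ref{prop:tracing} satisfy
\[
 z'_{ag}=F_aF_a^{-1}f'_az'_g=f'_az'_g,
 \qquad \dist(z'_g,x_g)\leq C\eta<\varepsilon .
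\]
So they form an orbit of $f'$ which $\varepsilon$-traces $(x_g)$.
\end{proof}

\section{Structural stability}
\label{sec:stability}

\subsection{A right inverse for the linearized conjugacy equation}

In this subsection and the next, $f$ is a smooth action satisfying
\eqref{eq:balanced}. We write $gx$ for $f_gx$, and $C$ for constants which
depend only on $f$.

For $s\in S$, define a norm on $T_xM$ by
\begin{equation}
 \|v\|_{s,x}^2=\min_{u\in T_xM}\bigl(|v-u|^2+|Df_s(x)u|^2\bigr).
 \label{eq:graph-norm}
\end{equation}
It measures the distance from $(v,0)$ to the tangent space of the graph of
$f_s$. The dual norm is $(|\xi|^2+|f_{s*}\xi|^2)^{1/2}$, and
$\|Df_sv\|_{s^{-1},sx}=\|v\|_{s,x}$.

\begin{lemma}
\label{lem:projections}
There are smooth bundle endomorphisms $P_t$ of $TM$, $t\in S$, with
\[
 \|P_tv-\delta_{st}v\|_{s,x}\leq\frac{|v|}{8k}
 \qquad(s,t\in S,\ v\in T_xM),
\]
where $\delta_{st}$ is the Kronecker symbol.
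\end{lemma}

\begin{proof}
Fix $x$, and give $(T_xM)^S$ the norm $\max_s\|\cdot\|_{s,x}$. By duality,
the distance from a tuple $(r_s)$ to the diagonal is the maximum of
$\sum_s\xi_s(r_s)$ over all tuples $(\xi_s)$ with sum zero and dual norm at
most one. For such tuples $\sum_s|f_{s*}\xi_s|\leq1$. By
\eqref{eq:balanced}, the distance is therefore at most
$\max_s|r_s|/(16k\sqrt d)$.

Apply this with $r_s=\delta_{st}v$, letting $v$ run through an orthonormal
basis, and extend linearly. This gives $P_t$ at $x$ with the bound
$|v|/(16k)$. Any smooth local extension satisfies the bound $|v|/(8k)$ near
$x$. The condition is convex, so the local choices can be patched by a
partition of unity.
\end{proof}

Let $\mathcal X$ be the Banach space of continuous vector fields with the
supremum norm. Let $\mathcal Y=\mathcal X^A$, with the norm
$\|w\|=\max_a\sup_x\|w_a(x)\|_{a,x}$. We extend $w\in\mathcal Y$ to inverse
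letters by $w_{a^{-1}}(ax)=-Df_a(x)w_a(x)$, which does not change the norm.
Define $\mathcal D\colon\mathcal X\to\mathcal Y$ by
\[
 (\mathcal Dv)_a(x)=v(x)-Df_a(x)^{-1}v(ax).
\]

Tangent vectors are regarded as elements of $\R^N$. For two points
$x,y\in M$ and a vector field $v$, put
\[
 \rho=\sup_{g\in F_k}|gx-gy|,
 \qquad
 \osc(v)=\sup_{g\in F_k}|v(gx)-v(gy)|,
\]
and let $\osc(w)=\max_a\osc(w_a)$ for $w\in\mathcal Y$. The quantity $\rho$
is the analogue of Robbin's metric \cite{Robbin}.

\begin{lemma}
\label{lem:right-inverse}
There is a bounded linear map $J\colon\mathcal Y\to\mathcal X$ with
$\mathcal DJ=I$ such that, for every pair $x,y\in M$,
\begin{equation}
 \osc(Jw)\leq C\bigl(\osc(w)+\rho\|w\|\bigr).
 \label{eq:osc}
\end{equation}
\end{lemma}

\begin{proof}
Given $w\in\mathcal Y$, let $u$ be the minimizer in \eqref{eq:graph-norm}
for the vector $w_s(x)$, and put $r_s(x)=w_s(x)-u$. This depends linearly on
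$w_s(x)$, with smooth coefficients, and $|r_s(x)|\leq\|w\|$. The
substitution $u'=-Df_s(w_s(x)-u)$ turns this minimization into the one for
$w_{s^{-1}}(sx)$. Hence $r_{s^{-1}}(sx)=-Df_su$, and so
\[
 w_s(x)=r_s(x)-Df_s(x)^{-1}r_{s^{-1}}(sx).
\]
Put $Qw=\sum_tP_tr_t$ and $R=I-\mathcal DQ$. Then
\[
 (Rw)_a(x)=(r_a-Qw)(x)-Df_a(x)^{-1}(r_{a^{-1}}-Qw)(ax).
\]
By Lemma~\ref{lem:projections}, each of the two terms has
$\|\cdot\|_{a,x}$-norm at most $2k\|w\|/(8k)$. Thus $\|R\|\leq1/2$, and
$J=Q(I-R)^{-1}$ is a right inverse of $\mathcal D$.

The operator $R$ is local. Namely,
$(Rw)_a(x)=\sum_{b,g}R_{a,b,g}(x)\,w_b(gx)$, where the sum runs over a fixed
finite set of edges $\{g,bg\}$ of the Cayley tree and the coefficients are
smooth bundle maps. The operator $Q$ has the same form. The estimate just
proved used only the individual vectors $w_b(gx)$. It therefore gives
\begin{equation}
 \Bigl\|\sum_{b,g}R_{a,b,g}(x)\,\omega_{b,g}\Bigr\|_{a,x}
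 \leq\frac12\max_{b,g}\|\omega_{b,g}\|_{b,gx}
 \label{eq:formal}
\end{equation}
for arbitrary vectors $\omega_{b,g}\in T_{gx}M$.

Let $\Pi_x\colon\R^N\to T_xM$ be the orthogonal projection, and set
\[
 \Delta(w)=\sup_{a,g}\|w_a(gx)-\Pi_{gx}w_a(gy)\|_{a,gx}.
\]
Each of $\Delta(w)$ and $\osc(w)$ is at most $C$ times the other, plus
$C\rho\|w\|$. The coefficients of $R$ and the projections $\Pi$ are
Lipschitz, and corresponding points of the two orbits are at most $\rho$
apart. Hence \eqref{eq:formal}, applied to the differences which define
$\Delta$, yields
\[
 \Delta(Rw)\leq\tfrac12\Delta(w)+C\rho\|w\|.
\]
The element $w'=(I-R)^{-1}w$ satisfies $w'=w+Rw'$ and $\|w'\|\leq2\|w\|$.
Since $\Delta(w')$ is finite, it follows that
$\Delta(w')\leq2\Delta(w)+C\rho\|w\|$. Finally,
$\osc(Qw')\leq C(\osc(w')+\rho\|w'\|)$ by the locality of $Q$. This proves
\eqref{eq:osc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

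\begin{proof}[Proof of structural stability]
Let $f'$ be $C^1$-close to $f$. We look for a conjugacy of the form
$h(x)=\exp_xv(x)$. The equations $hf_a=f'_ah$ are equivalent to
$\mathcal Dv=\mathcal N(v)$, where $\mathcal N(v)_a(x)=N_a(x,v(x))$ and
\[
 N_a(x,u)=u-Df_a(x)^{-1}\exp_{ax}^{-1}\bigl(f'_a(\exp_xu)\bigr).
\]
When $f'=f$, the map $N_a$ and its differential vanish along the zero
section. Given $\eta>0$, we can therefore choose $r\leq\eta$ small, and then
$f'$ sufficiently $C^1$-close to $f$, so that $N_a$ is $\eta$-Lipschitz on
$\{(x,u):|u|\leq r\}\subseteq\R^{2N}$ and $|N_a(x,0)|\leq\eta r$. For small
$\eta$, the map $v\mapsto J\mathcal N(v)$ is then a contraction of the
closed $r$-ball of $\mathcal X$. Its fixed point $v$ gives a continuous map
$h$, within $r$ of the identity, with $hf_a=f'_ah$. As $h$ is homotopic to
the identity, it is onto.

Suppose that $h(x)=h(y)$. Then $h(gx)=h(gy)$ for every $g$. For this pair of
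points,
\[
 \osc(\mathcal N(v))\leq\eta(\rho+\osc(v)),
 \qquad \|\mathcal N(v)\|\leq2\eta r .
\]
Applying \eqref{eq:osc} to $v=J\mathcal N(v)$ gives
$\osc(v)\leq C\eta\rho$ when $\eta$ is small. On the other hand, the map
$(x,u)\mapsto\exp_xu-x-u$ is $Cr$-Lipschitz on $\{|u|\leq r\}$. The
equalities $h(gx)=h(gy)$ thus imply
\[
 \rho\leq\osc(v)+Cr(\rho+\osc(v))\leq C\eta\rho .
\]
If $\eta$ is small, this forces $\rho=0$. So $h$ is injective, and hence a
homeomorphism. It tends to the identity as $f'\to f$, because $r$ may be
taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of topological stability]
Let $f'$ be a continuous action uniformly close to $f$. Put
\[
 H_a(x,u)=\exp_{f'_ax}^{-1}\bigl(f_a(\exp_xu)\bigr),
 \qquad
 \Lambda_a(x)=D_uH_a(x,0),
 \qquad
 \Lambda_{a^{-1}}(f'_ax)=\Lambda_a(x)^{-1}.
\]
Repeat the definitions of the norms and of $\mathcal D$, $Q$ and $R$ with
$(f'_s,\Lambda_s)$ in place of $(f_s,Df_s)$, keeping the same $P_t$. As
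$f'\to f$, the new norms converge uniformly to the old ones. The bound in
Lemma~\ref{lem:projections} therefore holds with $3/(16k)$ in place of
$1/(8k)$, and $\|R\|\leq3/4$. So the new operator $\mathcal D$ has a right
inverse whose norm is bounded independently of $f'$.

The map $h=\exp v$ satisfies $hf'_a=f_ah$ exactly when
\[
 (\mathcal Dv)_a(x)=v(x)-\Lambda_a(x)^{-1}H_a(x,v(x)).
\]
On the $r$-ball of $\mathcal X$, the right-hand side is $Cr$-Lipschitz in
$v$, and its value at $v=0$ tends to zero as $f'\to f$. For every small $r$,
the contraction principle gives a solution with $\|v\|\leq r$ once $f'$ is
close enough to $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}

\begin{proof}
By Proposition~\ref{prop:systems}, it suffices to show that, for a smooth
transverse system and all large $n$, the action $F=f^{(n)}$ satisfies
\eqref{eq:balanced} and has Lipschitz POTP. We use the constants $L$, $n_0$
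and $C_0$ of Section~\ref{sec:trees}, and assume $n\geq n_0$.

Fix $x\in M$ and covectors $\xi_s\in T^*_xM$ with $\sum_s\xi_s=0$. Setting
$z_{(g,s,i)}=\varphi_s^iF_gx$ gives a configuration with no errors. Let $1$
denote the identity of $F_k$, and consider the $2k$ paths in $T_n$ from $1$
to the main vertices $s\in S$. There is a unique covector field $\lambda$
supported on these paths such that $L_e^*\lambda_e=\xi_s$ on the first edge
of the path to $s$, and $\partial^*\lambda=0$ at the interior vertices of
each path. Up to sign, it transports $\xi_s$ along that path. Hence
$\partial^*\lambda$ vanishes at $1$, and at every vertex outside $S$, while
\[
 |(\partial^*\lambda)_s|=|F_{s*}\xi_s|\qquad(s\in S).
\]
Lemma~\ref{lem:ell-one} gives $\max|\lambda|\leq C_0\sum_s|F_{s*}\xi_s|$.

Now apply \eqref{eq:local} to an edge $e$ leaving $1$, with
$j=\lfloor n/L\rfloor$. The ball $B(e,jL)$ contains no vertex of $S$, so the
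second term is zero. Therefore
\[
 \sum_s|\xi_s|\leq
 2k\,C_0\,\max_s\|D\varphi_s\|_\infty\;2^{-\lfloor n/L\rfloor}
 \sum_s|F_{s*}\xi_s| .
\]
For large $n$ this is \eqref{eq:balanced}, and Theorem~\ref{thm:criterion}
gives structural and topological stability.

Finally, fix such an $n$ and let $(x_g)$ be a $\delta$-pseudo-orbit of $F$.
The points $z_{(g,s,i)}=\varphi_s^ix_g$ have errors only on the middle
edges. These errors are at most $C_n\delta$, where $C_n$ is a common
Lipschitz constant of the maps $\varphi_s^n$. For small $\delta$,
Proposition~\ref{prop:tracing} with $h'_e=h_e$ gives an orbit of $F$ within
$CC_n\delta$ of $(x_g)$. This is Lipschitz POTP.
\end{proof}

\section{A finite-index overgroup without generic POTP}
\label{sec:overgroup}

A central reflection can force all the free generators to fix one point.
General position is then impossible, and two branches of the tree can drift
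in incompatible directions.

\begin{proof}[Proof of Proposition~\ref{prop:overgroup}]
Let $F_k$ act trivially on $\R/\Z$, and let the generator $\tau$ of
$\Z/2\Z$ act by $x\mapsto-x$. Consider any action $f$ whose generators are
within $1/100$ of these maps. Then $f_\tau$ reverses orientation, so it has
exactly two fixed points $p$ and $q$, lying within $1/100$ of $0$ and $1/2$.
Each $f_a$, $a\in A$, commutes with $f_\tau$ and is close to the identity.
It therefore fixes $p$ and $q$ and restricts to an increasing homeomorphism
of each of the two closed arcs $I_1,I_2$ between them.

Fix distinct $a,b\in A$ and $0<\delta<1/100$, and order $I_1$ starting from
$p$. For each $y\in I_1$, at least one of $f_ay$ and $f_a^{-1}y$ is not
smaller than $y$, and the same holds for $b$. Starting at $p$, apply
alternately $a^{\pm1}$ and $b^{\pm1}$, choosing the sign in this way, and
advance by $\delta$ along $I_1$ after each step. Stop when the distance from
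$p$ first exceeds $1/5$. The final point is at distance more than $1/10$
from $I_2$. The letters used form a reduced word, so these points can be
placed along a geodesic path of the Cayley tree starting at the identity.

Carry out the same construction in $I_2$, this time starting with
$b^{\pm1}$. The two paths meet only at the identity, where both have the
value $p$. Extend the family to $F_k$ with no error on the remaining edges,
and put $x_{\tau g}=f_\tau x_g$ for $g\in F_k$. By uniform continuity, the
errors of the resulting pseudo-orbit tend to zero with $\delta$.

Every $F_k$-orbit lies in $I_1$ or in $I_2$. No point can therefore
$(1/10)$-trace this pseudo-orbit, and $f$ does not have POTP.
\end{proof}

The obstruction in Proposition~\ref{prop:overgroup} comes from the fixed
points of a finite subgroup. We have not determined which actions of
virtually free groups with torsion are limits of actions with POTP. We have
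also not treated topological manifolds which admit no smooth structure.

\begin{thebibliography}{99}

\bibitem{ChungLee}
N.-P.~Chung and K.~Lee, \emph{Topological stability and pseudo-orbit tracing
property of group actions}, Proc. Amer. Math. Soc. \textbf{146} (2018),
1047--1057.

\bibitem{Doucha}
M.~Doucha, \emph{Strong topological Rokhlin property, shadowing, and
symbolic dynamics of countable groups}, arXiv:2211.08145.

\bibitem{KKL}
M.~Kapovich, S.~Kim and J.~Lee, \emph{Structural stability of
meandering-hyperbolic group actions}, J. Inst. Math. Jussieu \textbf{23}
(2024), 753--810.

\bibitem{Kirby}
R.~C.~Kirby, \emph{Stable homeomorphisms and the annulus conjecture}, Ann.
of Math. (2) \textbf{89} (1969), 575--582.

\bibitem{KS}
R.~C.~Kirby and L.~C.~Siebenmann, \emph{Foundational essays on topological
manifolds, smoothings, and triangulations}, Ann. of Math. Stud., vol.~88,
Princeton Univ. Press, 1977.

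\bibitem{Kwiatkowska}
A.~Kwiatkowska, \emph{The group of homeomorphisms of the Cantor set has
ample generics}, Bull. Lond. Math. Soc. \textbf{44} (2012), 1132--1146.

\bibitem{Mane}
R.~Ma\~n\'e, \emph{Characterizations of AS diffeomorphisms}, Geometry and
topology, Lecture Notes in Math., vol.~597, Springer, 1977, pp.~389--394.

\bibitem{Nitecki}
Z.~Nitecki, \emph{On semi-stability for diffeomorphisms}, Invent. Math.
\textbf{14} (1971), 83--122.

\bibitem{Odani}
K.~Odani, \emph{Generic homeomorphisms have the pseudo-orbit tracing
property}, Proc. Amer. Math. Soc. \textbf{110} (1990), 281--284.

\bibitem{OT}
A.~V.~Osipov and S.~B.~Tikhomirov, \emph{Shadowing for actions of some
finitely generated groups}, Dyn. Syst. \textbf{29} (2014), 337--351.

\bibitem{PP}
S.~Yu.~Pilyugin and O.~B.~Plamenevskaya, \emph{Shadowing is generic},
Topology Appl. \textbf{97} (1999), 253--266.

\bibitem{QuinnEnds}
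F.~Quinn, \emph{Ends of maps. III: Dimensions 4 and 5}, J. Differential
Geom. \textbf{17} (1982), 503--521.

\bibitem{QuinnTransversality}
F.~Quinn, \emph{Topological transversality holds in all dimensions}, Bull.
Amer. Math. Soc. (N.S.) \textbf{18} (1988), 145--148.

\bibitem{Robbin}
J.~W.~Robbin, \emph{A structural stability theorem}, Ann. of Math. (2)
\textbf{94} (1971), 447--493.

\bibitem{SackerSell}
R.~J.~Sacker and G.~R.~Sell, \emph{Existence of dichotomies and invariant
splittings for linear differential systems. I}, J. Differential Equations
\textbf{15} (1974), 429--458.

\bibitem{Shub}
M.~Shub, \emph{Structurally stable diffeomorphisms are dense}, Bull. Amer.
Math. Soc. \textbf{78} (1972), 817--818.

\bibitem{SmaleMorse}
S.~Smale, \emph{Morse inequalities for a dynamical system}, Bull. Amer.
Math. Soc. \textbf{66} (1960), 43--49.

\bibitem{SmaleGradient}
S.~Smale, \emph{On gradient dynamical systems}, Ann. of Math. (2)
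\textbf{74} (1961), 199--206.

\bibitem{SmaleIsotopy}
S.~Smale, \emph{Stability and isotopy in discrete dynamical systems},
Dynamical systems (Salvador, 1971), Academic Press, 1973, pp.~527--530.

\bibitem{Sullivan}
D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics. II.
Structural stability implies hyperbolicity for Kleinian groups}, Acta Math.
\textbf{155} (1985), 243--260.

\bibitem{Xu}
H.~Xu, \emph{Cayley-tree pseudo-orbit tracing: period subgroups and relative
geometry}, arXiv preprint, August 2026.

\bibitem{Yano}
K.~Yano, \emph{Generic homeomorphisms of $S^1$ have the pseudo-orbit tracing
property}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987),
51--55.

\end{thebibliography}

\end{document}
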